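# A short proof of the Santhanam–Wainwright bounds for Ising model selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santhanam and Wainwright bounded from above and below the number of samples needed to recover the graph of an Ising model. We give a short proof of each direction. The upper bound compares the minimum *values* of two convex functions, and uses one identity, one tangent plane and Bernstein's inequality. The lower bound uses a single edge, a four-cycle and the Cauchy–Schwarz inequality. The proofs also give more. They close the gaps between $d^2\log p$ and $d^3\log p$, and between $k\log p$ and $k^2\log p$, in favour of the lower bounds. They show that the correct exponential dependence on the neighbourhood weight $\omega$ is $e^{4\omega}$. In particular, the original known-weight bounds, which have $e^{2\omega}$, are false as printed, and we prove corrected versions.

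## 1. The problem and previous results

For a symmetric $p\times p$ matrix $\theta$ with zero diagonal, the Ising model on $\{-1,1\}^p$ is
$$P_\theta(x)\propto \exp\Big(\sum_{s<t}\theta_{st}x_sx_t\Big).$$
Its graph has an edge $st$ whenever $\theta_{st}\ne0$.

Fix $0<\lambda\le\omega$. Let $\mathcal G_p$ be the class of models with $|\theta_{st}|\ge\lambda$ on every edge and $\sum_t|\theta_{st}|\le\omega$ for every $s$. Let $\mathcal G_{p,d}$ be the subclass with maximum degree at most $d<p$. Let $\mathcal G_{p,k}$ be the subclass with at most $k\le\binom p2$ edges.

A decoder sees $n$ independent samples and must output the graph. In the *known-weight* variant, it is also told which weights each candidate graph would carry. Logarithms are natural.

### The statements of Santhanam and Wainwright

We follow the arXiv version of [1].

**Necessity (their Theorems 1 and 2).** Let $\omega\ge1$, and put
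$$A_1=\frac{\log p}{2\lambda\tanh\lambda},\qquad A_2=\frac{e^{\omega/4}\,d\lambda\,\log(pd/4-1)}{128\,e^{3\lambda/2}},$$
$$A_3=\frac d8\log\frac p{8d},\qquad A_4=\frac{e^{\omega/2}\log(k/8)}{64\,\omega\, e^{5\lambda/2}\sinh\lambda}.$$
Even with known weights, every decoder has worst-case error at least $1/2$ on $\mathcal G_{p,d}$ if $n\le\max(A_1,A_2,A_3)$. Here [1] has the standing convention $\omega\ge\lambda d$. The same conclusion holds on $\mathcal G_{p,k}$ if $n\le\max(A_1,A_4)$.

**Sufficiency with unknown weights (their Theorems 3(b) and 4(b)).** Error at most $\delta$ is achievable on either class if
$$n>\Big[\frac{\omega(3e^{2\omega}+1)}{\sinh^2(\lambda/4)}\Big]^2\big(16\log p+4\log(2/\delta)\big).\tag{1}$$

**Sufficiency with known weights (their Theorems 3(a) and 4(a)).** The sample sizes claimed to suffice for the two classes are
$$\frac{3(3e^{2\omega}+1)}{\sinh^2(\lambda/2)}\,d\log\frac{2dp^3}{\delta}
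\qquad\text{and}\qquad
\frac{3e^{2\omega}+1}{\sinh^2(\lambda/4)}\log\frac{p^{k+1}}\delta.\tag{2}$$

The headline rates of [1] concern bounded $\omega$. For $\lambda\asymp1/d$, they place the sample complexity between orders $d^2\log p$ and $d^3\log p$. For $\lambda\asymp k^{-1/2}$, they place it between $k\log p$ and $k^2\log p$. Closing these gaps is posed there as an open problem.

### Later work

Shanmugam, Tandon, Dimakis and Ravikumar [2] streamlined the lower-bound method. For the exponential terms in these two classes, they still use the clique estimate of [1].

For upper bounds, Vuffray, Misra, Lokhov and Chertkov [3] introduced the exponential "interaction screening" loss and analysed it by restricted strong convexity. Klivans and Meka [4] used multiplicative weights. Rigollet and Hütter [5] and Wu, Sanghavi and Dimakis [6] used constrained logistic regression. The arguments of [4–6] are the simplest earlier ones I know. They give bounds of the form $e^{O(\omega)}\lambda^{-4}\log p$, but with exponential factor $e^{8\omega}$ or larger, so they do not recover (1). The recent bound of [7] also has the factor $e^{8\omega}\lambda^{-4}$.

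Chen, Zhu, Zhu, Wang and Zhang [8] used sparse pseudolikelihood to obtain the sufficient sample size
$$\frac{128e^{4\omega}}{\lambda^2}\Big(3d\log p+d\log\big(1+384\,\omega d e^{4\omega}/\lambda^2\big)+\log\frac1\delta\Big).$$
This is still of order $d^3\log p$ in the headline regime. They record that the optimal constant $c$ in $e^{c\omega}$ was known only to lie in $[1,4]$.

## 2. Results

**Theorem A.** Let $0<\delta<1$. With unknown weights, there is a decoder with error at most $\delta$ in each of the following cases.

(i) On all of $\mathcal G_p$, if
$$n\ge\frac{54\,(1+4\omega)^2e^{4\omega}}{\sinh^2\lambda}\,\log\frac{2p^3}\delta .$$

(ii) On $\mathcal G_{p,d}$, if
$$n\ge\frac{216\,e^{4\omega}}{\sinh^2\lambda}\Big(2d\log\big(p(1+8\omega)\big)+\log\frac{2p^3}\delta\Big).$$

**Theorem B.** Let $p\ge8$. Even with known weights, every decoder has worst-case error at least $1/2$ in each of the following cases.

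(i) On the models in $\mathcal G_p$ with at most one edge, if
$$n\le\frac{\log p}{2\tanh^2\lambda}.$$

(ii) On the models in $\mathcal G_p$ whose edges form $m$ vertex-disjoint four-cycles, where $2\le m\le p/4$ and $\omega\ge2\lambda$, if
$$n\le\frac{B\log(m+1)}{10},\qquad\text{where } B=\frac{e^{4\omega}}{(e^{4\lambda}-1)^2}.$$

These theorems relate to [1] as follows. Section 5 checks the details.

1. **The unknown-weight theorems follow** for all parameters, with their printed constants.
2. **The necessity theorems follow** with their printed constants, for $p\ge8$. (The Fano argument in [1] needs $p\ge9$.) When $d=1$, the term $A_2$ is false for large $\omega$. There we obtain it for $\omega=\lambda d$, the value used in the proof in [1].
3. **The known-weight bounds (2) are false for large $\omega$.** Theorem A gives corrected versions, which do not need the weights.
4. **The headline gaps close.** For bounded $\omega$ and fixed $\delta<1/2$, the sample complexity of both classes is $\Theta(\lambda^{-2}\log p)$. In the headline regimes this is $\Theta(d^2\log p)$ and $\Theta(k\log p)$.
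5. **The optimal exponent is $c=4$** for every $d\ge2$.

To my knowledge, the decoder, its analysis, the four-cycle example and items 3–5 are new.

**Why the proof is simpler.** The earlier upper bounds fit parameters and must then show that a good fit forces accurate parameters. That step takes the flipping and separation lemmas in [1], restricted strong convexity in [3], and a passage from prediction error to coefficient error in [4, 6]. We read the edge directly from two optimal values, so the step disappears. No generalization theorem or regret bound is needed either. The lower bound needs no clique estimate, correlation inequality or enumeration of graphs.

**Borrowed ideas.** The exponential loss, and the use of Bernstein's inequality on its gradient, come from [3]. Computing the minimum of an exponential loss is familiar from boosting [9]. Lemma 3 is a standard $\chi^2$ substitute for Fano's inequality; compare [10, Chapter 2]. The observation that heavy edges can mask other edges is Example 1 of [1].

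## 3. Proof of Theorem A

### The decoder

Fix a pair $s<t$, and let $U=(X_u)_{u\ne s,t}$ be the vector of the other spins. For $\sigma=\pm1$ and $w\in\mathbb R^{p-2}$, put
$$f_\sigma(w)=\mathbb E\big[\mathbf 1\{X_sX_t=\sigma\}\,e^{-X_s\langle w,U\rangle}\big].$$
Let $\hat f_\sigma(w)$ be the corresponding sample average. Both functions are convex.

Let $K=\{w:\|w\|_1\le R\}$ with $R=2(\omega-\lambda)$, and set
$$M_\sigma=\min_K f_\sigma,\qquad \hat M_\sigma=\min_K\hat f_\sigma .$$
The decoder declares $st$ an edge if and only if
$$\big|\log(\hat M_+/\hat M_-)\big|>\tfrac12\big(2\lambda+\log\cosh2\lambda\big).\tag{3}$$
If some $\hat M_\sigma$ is zero, or the resulting graph is outside the required class, it may output any graph in the class.

### The two minima detect the edge

**Lemma 1.** We have $f_\sigma(w)\ge e^{-2\omega}/2$ for all $w$. Moreover, $|\log(M_+/M_-)|$ is at least $2\lambda$ if $st$ is an edge, and at most $\log\cosh 2\lambda$ otherwise.

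*Proof.* Write $J=\theta_{st}$, $\alpha=(\theta_{su})_{u\ne s,t}$ and $\beta=(\theta_{tu})_{u\ne s,t}$. Then $\|\alpha\|_1,\|\beta\|_1\le\omega-|J|$, and
$$P(x_s,x_t\mid U)=\frac{\exp\big(Jx_sx_t+x_s\langle\alpha,U\rangle+x_t\langle\beta,U\rangle\big)}{N(U)},$$
where the normalizer satisfies $N(U)\le4e^{2\omega-|J|}$. Substituting $x_t=\sigma x_s$ and summing over $x_s$ gives
$$f_\sigma(w)=e^{\sigma J}\;\mathbb E\,\frac{2\cosh\langle\alpha+\sigma\beta-w,\,U\rangle}{N(U)}.\tag{4}$$
Put $\kappa=\mathbb E[2/N(U)]$, which does not depend on $\sigma$. Since $\cosh\ge1$, we get $f_\sigma(w)\ge e^{\sigma J}\kappa\ge e^{-2\omega}/2$.

If $st$ is an edge, then $\alpha+\sigma\beta\in K$. Hence $M_\sigma=e^{\sigma J}\kappa$, and $\log(M_+/M_-)=2J$.

Otherwise $J=0$. The point $(1-\lambda/\omega)(\alpha+\sigma\beta)$ lies in $K$ and is within $\ell_1$-distance $2\lambda$ of $\alpha+\sigma\beta$. Hence both $M_\sigma$ lie in $[\kappa,\kappa\cosh2\lambda]$. ∎

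### The minima concentrate

We use Bernstein's inequality [11, Chapter 2]. Suppose that $n$ i.i.d. variables have variance at most $V$ and lie within $b$ of their mean. Then their average differs from the mean by more than $r$ with probability at most $2\exp\big(-nr^2/(2V+2br/3)\big)$.

Put $\tau=\tanh2\lambda$.

**Lemma 2.** Let $C\subseteq K$ be nonempty, compact and convex, with $\ell_1$-diameter at most $D$. Then
$$1-\frac\tau6\le\frac{\min_C\hat f_\sigma}{\min_C f_\sigma}\le1+\frac\tau6,$$
except with probability at most
$$2p\exp\Big(-\frac{n\sinh^2\lambda}{54(1+D)^2e^{4\omega}}\Big).$$

*Proof.* Drop the subscript $\sigma$. Let $v$ minimize $f$ on $C$, and put $M=f(v)$ and $\varepsilon=\tau/(6(1+D))$.

The variable $Y=\mathbf 1\{X_sX_t=\sigma\}e^{-X_s\langle v,U\rangle}$ lies in $[0,e^R]$ and has mean $M$. The value $\hat f(v)$ is the sample average of $Y$, and the coordinates of $\nabla\hat f(v)$ are the sample averages of $-X_sX_uY$. Each of these $p-1$ variables has variance at most $e^RM$ and lies within $2e^R$ of its mean. By Bernstein's inequality,
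$$|\hat f(v)-M|\le\varepsilon M\qquad\text{and}\qquad\|\nabla\hat f(v)-\nabla f(v)\|_\infty\le\varepsilon M,\tag{5}$$
except with probability at most $2p\exp(-n\varepsilon^2Me^{-R}/3)$. This is at most the stated probability, because $Me^{-R}\ge e^{2\lambda-4\omega}/2$ by Lemma 1, and
$$\tau e^\lambda=2\sinh\lambda\cdot\frac{e^\lambda\cosh\lambda}{\cosh2\lambda}\ge2\sinh\lambda.$$

Assume (5). Then $\min_C\hat f\le\hat f(v)\le(1+\varepsilon)M$.

For every $w\in C$, the optimality of $v$ gives $\langle\nabla f(v),w-v\rangle\ge0$. Since $\hat f$ lies above its tangent plane at $v$,
$$\hat f(w)\ge\hat f(v)+\langle\nabla\hat f(v),w-v\rangle\ge(1-\varepsilon)M-D\varepsilon M=(1-\tau/6)M.\qquad∎$$

### Proof of part (i)

Apply Lemma 2 with $C=K$ and $D=4\omega$ to each of the fewer than $p^2$ triples $(s,t,\sigma)$. With probability at least $1-\delta$, every ratio $\hat M_\sigma/M_\sigma$ lies in $[1-\tau/6,1+\tau/6]$. Each $\log(\hat M_+/\hat M_-)$ then differs from $\log(M_+/M_-)$ by at most
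$$\log\frac{6+\tau}{6-\tau}=\frac12\log\Big(1+\frac{24\tau}{(6-\tau)^2}\Big)<\frac12\log(1+\tau)=\frac12\big(2\lambda-\log\cosh2\lambda\big).$$
The right side is half the gap in Lemma 1. So (3) is correct for every pair. ∎

### Proof of part (ii)

This variant is used only to correct (2) for unbounded $\omega$. Replace $K$ by its subset $K'$ of vectors with at most $2d$ nonzero entries. Lemma 1 still holds, because the points of $K$ used in its proof lie in $K'$.

The set $K'$ is a union of at most $p^{2d}$ $\ell_1$-balls of radius $R$, each in a coordinate subspace of dimension at most $2d$. By comparing volumes, a maximal $\frac12$-separated subset of such a ball has at most $(1+4R)^{2d}$ points. The balls of radius $\frac12$ around these points cover it. Hence $K'$ is a union of at most $(p(1+8\omega))^{2d}$ compact convex sets of diameter at most $1$.

Apply Lemma 2 with $D=1$ to each set and each triple $(s,t,\sigma)$. If the minimum over every set has relative error at most $\tau/6$, so does the minimum over their union. Conclude as in part (i). ∎

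## 4. Proof of Theorem B

Write $\chi^2(P\|Q)=\sum_x(P(x)-Q(x))^2/Q(x)$.

**Lemma 3.** Let $P_0,\dots,P_m$ be Ising models with distinct graphs, and suppose $\chi^2(P_j\|P_0)\le\chi$ for all $j$. If
$$n\chi\le\log\frac{(m+1)^2}{4m},$$
then every decoder errs with probability at least $1/2$ on some $P_j$. This holds even if the decoder knows the list of models, and hence their weights.

*Proof.* For $j\ge1$, let $\varphi_j$ be the probability, given the sample, that the decoder outputs the graph of $P_j$. Let $L_j$ be the likelihood ratio of the sample under $P_j$ against $P_0$. Then $\sum_j\varphi_j^2\le1$, and independence gives
$$\mathbb E_0(L_j-1)^2\le(1+\chi)^n-1\le\frac{(m-1)^2}{4m}.$$
By Cauchy–Schwarz, the sum of the $m+1$ success probabilities is at most
$$1+\mathbb E_0\sum_{j=1}^m(L_j-1)\varphi_j\le1+\Big(\sum_{j=1}^m\mathbb E_0(L_j-1)^2\Big)^{1/2}\le\frac{m+1}2.\qquad∎$$

### Proof of part (i)

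Let $P_0$ be uniform. Take as alternatives the $m=\binom p2$ models with a single edge $st$ of weight $\lambda$. The one-sample likelihood ratio is $1+x_sx_t\tanh\lambda$, so we may take $\chi=\tanh^2\lambda$. Since $(m+1)^2/(4m)\ge m/4\ge\sqrt p$, Lemma 3 applies. ∎

### Proof of part (ii)

Put $W=\omega-\lambda\ge\lambda$. On four spins $a,a',b,b'$, define $Q_i\propto e^{H_i}$ by
$$H_0=W(aa'+bb')+\lambda(ab'+a'b),\qquad H_1=W(aa'+bb')+\lambda(ab+a'b').$$
The graphs are two different four-cycles, and every vertex has total weight $\omega$.

Exchanging $b$ and $b'$ turns $H_0$ into $H_1$, so the two models have the same partition function $Z$. The states with $a=a'$ and $b=b'$ give $Z\ge4e^{2W}\cosh2\lambda$.

The difference $H_1-H_0=\lambda(a-a')(b-b')$ vanishes unless *both* heavy edges are violated. On the four states where they are, $H_0=-2W-2\lambda ab$ and $H_1=-2W+2\lambda ab$. Therefore
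$$\chi^2(Q_1\|Q_0)=\frac{16e^{-2W}\sinh^2(2\lambda)\cosh2\lambda}{Z}\le4e^{-4W}\sinh^2(2\lambda)=\frac1B .$$

Let $P_0$ consist of $m$ independent copies of $Q_0$ and $p-4m$ isolated vertices. Obtain $P_j$ by changing the $j$th copy to $Q_1$. Then $\chi^2(P_j\|P_0)\le1/B$.

Finally, $(m+1)^{1.9}/(4m)$ exceeds $1$ at $m=2$ and increases for $m\ge2$. Thus
$$\log\frac{(m+1)^2}{4m}\ge\frac{\log(m+1)}{10},$$
and Lemma 3 applies. ∎

This example uses two different edge weights, as the classes of [1] allow. It makes no claim about the smaller class in which all weights are equal.

## 5. Deriving the statements of [1]

Only a comparison of constants remains.

### Unknown weights

The right side of (1) is at least
$$\frac{36\,\omega^2e^{4\omega}}{\sinh^4(\lambda/4)}\log\frac{2p^3}{\delta}.$$
Since $\omega\ge\lambda$,
$$\frac{1+4\omega}{\omega}\cdot\frac{\sinh^2(\lambda/4)}{\sinh\lambda}\le\Big(\frac1\lambda+4\Big)\frac{\tanh(\lambda/4)}{4\cosh(\lambda/2)}\le\frac{1/4+\lambda}{4+\lambda^2/2}\le\frac12 .$$
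As $54/4<36$, condition (1) implies the hypothesis of Theorem A(i). This proves Theorems 3(b) and 4(b) of [1].

### Necessity

Theorem B(i) covers $A_1$, because $\tanh\lambda\le\lambda$. It also covers any term that is at most $\frac12\log p$.

When $\omega\ge2\lambda$, put $y=\omega-2\lambda$, so that $B=e^{4y}/(1-e^{-4\lambda})^2$. For $x\ge0$ we have $(1-e^{-x})^2\le\min(1,x/2,x^2)$ and $e^x\ge2x$. Hence
$$B\ge\max\Big(e^{4y},\ \frac{e^{4y}}{2\lambda},\ \frac{y^2}{\lambda^2}\Big).\tag{6}$$
Write $\ell=\log(m+1)$. Theorem B(ii) covers any term that is at most $B\ell/10$.

**The term $A_2$.** For $d\ge2$, take $m=\lfloor p/4\rfloor$. Then $pd/4\le4(m+1)^2\le(m+1)^4$ and $d\lambda\le\omega\le2e^{\omega/2}$. Hence
$$A_2\le e^{3y/4}\ell/16\le B\ell/10.$$
For $d=1$ and $\omega=\lambda$, we have $A_2\le\frac12\log p$.

**The term $A_3$.** For $d\le4$, we have $A_3\le\frac12\log p$. For $d\ge5$, take $m=\lfloor p/4\rfloor$. Since $\omega\ge\lambda d$, (6) gives $B\ge(d-2)^2\ge5d/4$. Hence $A_3\le d\ell/8\le B\ell/10$.

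**The term $A_4$.** It is nonpositive if $k\le8$, so let $k>8$. If $\omega<2\lambda$, then $\lambda>1/2$ and $A_4\le\frac1{16}\log p$. Otherwise take $m=\lfloor\min(p,k)/4\rfloor\ge2$. Since $k\le p^2/2$, we have $k/8\le(m+1)^2$. Using $\omega\ge1$ and (6),
$$A_4\le \frac{e^{y/2}\ell}{32\lambda}\le \frac{B\ell}{10}.$$

This proves Theorems 1 and 2 of [1], with the two qualifications stated in Section 2. Some qualification of each kind is unavoidable:

- For $d=1$, the graph is a matching. Thresholding correlations recovers it with a sample size independent of $\omega$, whereas $A_2\to\infty$ as $\omega\to\infty$ when $p>8$.
- For $p=2$, there are only two graphs. With known weights, a randomized test has both errors below $1/2$ after one sample. The single-edge Fano bound $\log\big(\binom p2/4\big)/(2\lambda\tanh\lambda)$ reaches $A_1$ only for $p\ge9$.

### Known weights

Take $p=8$, $d=2$, $k=8$, $\lambda=1$ and $\delta=1/4$, and let $\omega\to\infty$. Both quantities in (2) are $O(e^{2\omega})$. Theorem B(ii) with $m=2$ shows that $\Omega(e^{4\omega})$ samples are necessary. So Theorems 3(a) and 4(a) of [1] are false as printed.

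The factor is lost in the separation lemma in Appendix A of [1]. Its proof charges $e^{2\omega}$ for flipping one or both endpoints of an edge, but flipping both can cost about $e^{4\omega}$.

Theorem A supplies the corrected statements:

- For bounded $\omega$, part (i) gives both bounds in (2) up to a constant, and removes their factors $d$ and $k$. In particular, it implies the headline bounds $d^3\log p$ and $k^2\log p$.
- For arbitrary $\omega$, part (ii) gives both bounds up to an absolute constant, with $e^{4\omega}$ in place of $e^{2\omega}$ and $\log(p(1+\omega))$ in place of $\log p$. For $\mathcal G_{p,k}$, take $d=\min(k,p-1)$. The first change is forced by the example above. The second costs only a constant when $\omega\le p^{O(1)}$.

### Sharpness

For bounded $\omega$ and fixed $\delta<1/2$, Theorems A(i) and B(i) match at order $\lambda^{-2}\log p$. This is item 4 of Section 2.

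For $d\ge2$, $\lambda\le1$ and any $\omega\ge2\lambda$, Theorems A(i) and B(ii) place the sample complexity of $\mathcal G_{p,d}$ between constant multiples of
$$\frac{e^{4\omega}\log p}{\lambda^2}\qquad\text{and}\qquad\frac{(1+\omega)^2e^{4\omega}\log p}{\lambda^2}.$$
This is item 5. I do not know whether the factor $(1+\omega)^2$ can be removed in general.
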